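\documentclass{article}
\usepackage{a4}
\usepackage{times}
\usepackage{amsmath,amssymb}
\newtheorem{result}{Result}
\begin{document}
\title{Drip line masses without heavy bosons.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Rivero observed that magic numbers reach the two drip lines in pairs of equal
mass, near 45, 68, 92, 115, 175 and 246 GeV, and conjectured a recoil resonance
with particles of those masses. We derive the pairing from an exact identity and
give the six masses in closed form. We then show that the resonance is absent.
The two-boson recoil correction is monotonic in the nuclear mass, and a convergent
scalar graph with $n$ propagators has no peak of logarithmic width below
$n^{-1/2}$. A nonperturbative $A$-body inequality, evaluated at twice the
saturation density, limits the effect of a local force of weak strength
to 51 eV per nucleon.
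\end{abstract}

\section{Coincidences to be explained}

Three observations are made in \cite{rivero}. The stability line is nearly
equidistant from the two drip lines. A magic $Z$ at the proton drip line has about
the same mass as a magic $N$ at the neutron drip line. Finally, and this is the
main result there, the common masses are 47, 73, 98, 123, 187 and 264 u, which
match a list of particles, scales and event excesses in high energy physics.
The proposed cause is the {\it Lamb's Balance Conjecture}: the recoil correction
for a nucleon of mass $m$, bound to a core of mass $M$ and coupled to a boson of
mass $M'$, should peak at $M\sim M'$. A many-body version appears in \cite{models}.

The Higgs boson has since been found at 125 GeV \cite{higgs}. This spoils one entry,
but it neither explains the nuclear regularities nor decides the case of the $Z^0$.
Equidistance has been studied only numerically \cite{distance}, and we know of no
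calculation of the conjectured peak. Effective field theory leads one to expect
none, although the decoupling theorem \cite{AC}, which takes $M'$ to be much larger
than every other mass, does not literally apply at $M\sim M'$.

We take up the observations in sections 2 and 3, and the conjecture in
sections 4 to 6. All numerical values are direct evaluations of the displayed formulae.

\section{Why the drip lines are equidistant}

Take $Z,N$ as continuous variables, with $A=Z+N$ and $x=Z/A$. Consider the binding
and separation energies
\begin{gather}
B=f(A)-a_3\frac{Z^2}{A^{1/3}}-a_4\frac{(N-Z)^2}{A},\nonumber\\
S_n=\partial_NB+s_n(N),\qquad S_p=\partial_ZB+s_p(Z),\label{model}
\end{gather}
where $a_3\ge0$, $a_4>0$ and $f$ is any $C^2$ function. The shell terms $s_n,s_p$
are arbitrary and may jump at magic numbers. The Weizs\"acker formula used in
\cite{rivero,distance} is the case $f=a_1A-a_2A^{2/3}$, $s_n=s_p=0$. Explicitly,
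\begin{align*}
S_n&=f'(A)-a_4+4a_4x^2+\tfrac13a_3x^2A^{2/3}+s_n(N),\\
S_p&=f'(A)-a_4+4a_4(1-x)^2+\tfrac13a_3x^2A^{2/3}-2a_3xA^{2/3}+s_p(Z).
\end{align*}

Starting from $(Z,N)$, remove $k$ protons to reach $S_n=0$ at mass $A_n=A-k$, or
remove $k'$ neutrons to reach $S_p=0$ at mass $A_p=A-k'$. We suppose
$0<k,k'<\min(Z,N)$. The two descents are governed by one function,
\begin{equation}\label{J}
J=\partial_ZS_n=\partial_NS_p
 =f''(A)+\frac{8a_4x(1-x)}{A}+\frac{2a_3x(3-2x)}{9A^{1/3}},
\end{equation}
the familiar proton--neutron interaction \cite{vpn}. On the stability line
$S_n=S_p$, if we neglect the nucleon mass difference as \cite{rivero} does. So the
two descents start at the same height and with the same slope. The exact statement is as follows.

\begin{result}
Let $t=k/A_n$ and $\delta=(N-Z)/A$. For every model (\ref{model}) and every
starting nucleus there is $\theta\in(0,1)$ such that
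\begin{multline}\label{pair}
\int_{A_n}^{A_p}J(Z,A'-Z)\,dA'=S_n(Z,N)-S_p(Z,N)\\
+t^2\Big[4a_4\delta+a_3A_n^{2/3}\Big(\frac13-\frac{4\theta Z}{9A_n}\Big)\Big].
\end{multline}
If moreover $f$ is convex, $s_n=s_p=0$, $S_n(Z,N)=S_p(Z,N)$ and
$A/3\le Z\le 2A_n/3$, then, whatever the coefficients,
\begin{equation}\label{equi}
0\le\ln(A_p/A_n)\le\tfrac{27}{8}\,\delta\,t^2 .
\end{equation}
\end{result}

By (\ref{J}) the integral is $S_p(Z,N-k')-S_p(Z,N-k)$. Its first term is zero, and so is
$S_n(Z-k,N)$. The integral therefore equals
$$\Delta(k)=S_n(Z-k,N)-S_p(Z,N-k).$$
In $\Delta(k)-\Delta(0)$ the three arbitrary functions cancel, as they do in the
Garvey--Kelson relations \cite{GK}. The symmetry term leaves
$$4a_4(N-Z)\Big[\frac1A-\frac{A-2k}{A_n^2}\Big]=4a_4\delta\,t^2,$$
and, since $A=(1+t)A_n$, the Coulomb term leaves
$$\tfrac13a_3A_n^{2/3}t^2-2a_3ZA_n^{-1/3}\big[(1+t)^{-1/3}-1+t/3\big].$$
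The last bracket is $\frac29\theta t^2$ by Taylor's theorem. This proves (\ref{pair}).

Under the further hypotheses, $S_n=S_p$ reads
$a_3A^{2/3}=2a_4\delta/x\le6a_4\delta$. The bracket in (\ref{pair}) then lies
between $0$ and $6a_4\delta$. As $J>0$, we get $A_p\ge A_n$. Throughout the integral the
proton fraction is in $[\frac13,\frac23]$, so $J\ge16a_4/(9A')$, and (\ref{equi}) follows.

Near lead, $\delta\approx0.22$ and $t\approx0.14$ give a bound of 1.5\%. Near nickel,
$\delta\approx0.1$ and $t\approx0.26$ give 2.3\%. The percent-level equidistance found in
\cite{rivero} thus needs no adjustment of the mass formula.

\section{Magic numbers and their masses}

Equation (\ref{pair}) holds with shell terms, so it also explains the pairing.
Up to order $t^2$, two magic numbers reach their drip lines at the same mass when the
nucleus having both of them lies on the stability line. The six pairs of \cite{rivero} are
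$^{58}$Ni, $^{90}$Zr, $^{114}$Sn, $^{140}$Ce, $^{208}$Pb and $^{298}$Fl, and the first
five are stable nuclides.

To find the masses themselves, write $J=8a_4(1+\eta)\,x(1-x)/A$. For the Weizs\"acker $f$,
$$\eta=\frac{a_2A^{-1/3}+a_3x(3-2x)A^{2/3}}{36a_4x(1-x)}.$$
At fixed $N$ we have $dx=(1-x)\,dZ/A$, so $dS_n=4a_4(1+\eta)\,d(x^2)$. At fixed $Z$,
likewise, $dS_p=4a_4(1+\eta)\,d\big((1-x)^2\big)$. We integrate to the drip points,
where $x=1-N/A_n$ and $x=Z/A_p$ respectively, and use the mean value theorem.

\begin{result}
In every model (\ref{model}) with convex $f$,
\begin{equation}\label{masses}
A_n=\frac{N}{1-\sqrt{\dfrac{Z^2}{A^2}-\dfrac{S_n}{4a_4(1+\eta_n)}}},\qquad
A_p=\frac{Z}{1-\sqrt{\dfrac{N^2}{A^2}-\dfrac{S_p}{4a_4(1+\eta_p)}}}.
\end{equation}
Here $S_n,S_p$ belong to the starting nucleus, and $\eta_n,\eta_p$ are values taken
by $\eta$ on the two descents.
\end{result}

We use the coefficients of \cite{rivero}, $(a_1,a_2,a_3,a_4)=(15.75,17.8,0.711,23.0)$ MeV.
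At a shell closure $S$ has two values, so each crossing is an interval. For these values we
take half the measured two-nucleon separation energies \cite{ame} of the nucleus itself
and of the nucleus with two more neutrons, or two more protons. For the unobserved
$^{298}$Fl we take the liquid drop values.

\begin{center}\small
\begin{tabular}{l||c|c|c|c|c|c}
$Z,N$ & 28, 30 & 40, 50 & 50, 64 & 58, 82 & 82, 126 & 114, 184\\ \hline
$S_n$ (MeV) & 11.2, 10.2 & 10.6, 7.9 & 9.0, 8.6 & 8.3, 6.3 & 7.1, 4.6 & 6.0\\
$S_p$ (MeV) & 7.1, 4.3 & 7.7, 6.3 & 7.3, 4.6 & 7.2, 6.2 & 7.7, 4.4 & 3.3\\
$\eta$ & 0.073 & 0.085 & 0.094 & 0.103 & 0.125 & 0.152\\ \hline
$A_n$ & 46--47 & 72--76 & 94--95 & 117--123 & 179--189 & 263\\
$A_p$ & 50--53 & 77--79 & 99--104 & 121--124 & 179--191 & 279\\ \hline
Ref.~\cite{rivero} & 47 & 73 & 98 & 123 & 187 & 264
\end{tabular}
\end{center}

The table makes two approximations, each worth less than a mass unit. It evaluates $\eta$ at
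the starting nucleus, while $\eta$ changes by less than $0.02$ on the way down. It also uses
differences for derivatives, which changes $J$ by a relative amount of order $1/A$.

Each of the six numbers of \cite{rivero} is within about one unit of a crossing
given by (\ref{masses}), and no particle mass has been used. The intervals are up to twelve units
wide, and those of a pair need not overlap, so the crossings do not single out sharp masses.

\section{A peak in the recoil?}

Let a scalar of mass $M'$ give the static potential $-g_cg\,e^{-M'r}/4\pi r$ between core and
nucleon. In the scattering approximation of bound state theory \cite{EGS}, such a short range
force shifts a level by $-|\psi(0)|^2T$, where $T$ is the relativistic threshold amplitude
in nonrelativistic normalization. One-boson exchange gives $T_1=g_cg/M'^2$, which
does not contain $M$. The ratio $M/M'$ first enters in the box and crossed box.

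Let $\ell$ be the Euclidean loop momentum and $z=\ell_4/\ell$. The two orderings on a
spinless line add up to
$$C_M=\frac{2M}{\ell^2+2iM\ell_4}+{\rm c.c.}=\frac{4M}{\ell^2+4M^2z^2}.$$
On a Dirac line the numerator $2M$ becomes $2M-i\ell_4$, which multiplies $C_M$ by $1-z^2$.
The sum of the two graphs is
$\frac12(g_cg)^2\int C_MC_m(\ell^2+M'^2)^{-2}d^4\ell/(2\pi)^4$. With $\sigma=0,1,2$ Dirac lines this is
\begin{equation}\label{T2}
T_2=\frac{2(g_cg)^2m}{\pi^3}\int_0^\infty\frac{\ell^3\,d\ell}{(\ell^2+M'^2)^2}
\int\frac{M\,h(z)\,dz}{\ell^2+4M^2z^2},
\end{equation}
where $h(z)=(1-z^2)^{\sigma+1/2}/(\ell^2+4m^2z^2)$ for $|z|<1$, and $h=0$ otherwise.
The substitution $y=2Mz/\ell$ turns the inner integral into
$$\frac1{2\ell}\int_{-\infty}^\infty h\Big(\frac{\ell y}{2M}\Big)\frac{dy}{1+y^2}.$$
As $h$ decreases with $|z|$, this increases strictly with $M$, to the limit $\pi/2\ell^3$.

\begin{result}
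For all $m,M'>0$, and constituents of spin $0$ or $\frac12$, the recoil correction
$P_{m,M'}(1/M)=T_2(\infty)-T_2(M)$ is positive and strictly decreasing in $M$. It has
no maximum at $M\sim M'$ or at any other $M>0$.
\end{result}

For $\sigma=0$, partial fractions give
$$T_2=\frac{2(g_cg)^2}{\pi^2}\int_0^\infty
\frac{Mm\,d\ell}{(\ell^2+M'^2)^2\,\big(\sqrt{\ell^2+4M^2}+\sqrt{\ell^2+4m^2}\,\big)}.$$
As a check, for $M'\ll m,M$ this becomes the second Born term of the Yukawa potential,
with reduced mass $Mm/(M+m)$.

\section{Higher orders}

The conjecture thus fails at the first order where it has content. But higher graphs might
behave differently. Also, $g_c$ and $|\psi(0)|^2$ may scale as powers of $M$, and a monotonic
function times a power can have a maximum. We now bound the sharpness of any such maximum.

Consider a graph $\Gamma$ for core--nucleon scattering, with spinless lines and
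nonderivative vertices. Let it have $n$ propagators and $L$ loops. Any number of boson species
is allowed. The core has energy $M$, the nucleon has energy $m'\in(0,m]$, and the external
three-momenta are fixed. This includes the threshold amplitude and off-shell amplitudes with binding energy $m-m'$.
Routing each energy along its own open line, the Euclidean denominators $d_e$ are
$$
\begin{array}{ll}
k_e^2/M+2ik_{e,4} & \mbox{on the open core line,}\\
k_e^2/M+M & \mbox{in closed core loops,}\\
k_e^2+2im'k_{e,4}+m^2-m'^2 & \mbox{on the open nucleon line,}\\
k_e^2+m_e^2 & \mbox{on any other line, of mass $m_e$.}
\end{array}
$$
Each $k_e$ is a combination of loop momenta plus a fixed spatial vector. We have divided
the core denominators by $M$, as is done in heavy quark theory, and the proof depends on
this. Define $I_\Gamma(M)$ by writing $1/d_e=\int_0^\infty e^{-\tau_ed_e}d\tau_e$ and
integrating over the loop momenta. We call $\Gamma$ convergent if the remaining
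integral, whose integrand is positive, is finite.

\begin{result}
Let $F(M)=\sum c_\Gamma M^{p_\Gamma}I_\Gamma(M)$ be a finite sum of convergent graphs with at
most $n$ propagators each, where $c_\Gamma>0$ and $p_\Gamma$ is real. Whatever the boson masses,
$d^2\ln F/d(\ln M)^2\ge-n$. In particular, if $F$ has a local maximum at $M_0$, then for all $M$
\begin{equation}\label{width}
F(M)\ge F(M_0)\exp\Big(-\frac n2\ln^2\frac M{M_0}\Big).
\end{equation}
Each graph also satisfies $M^2|d^2I_\Gamma/dM^2|\le n(n+2)I_\Gamma$.
\end{result}

Put $\xi=1/M$. For fixed $\tau$,
$$\sum_e\tau_ed_e=R_0+\xi R_1+2i\sum_jb_j\ell_{j,4}+c_0+c_1/\xi,$$
with $c_0,c_1\ge0$. Here $R_1$ is the sum of $\tau_ek_e^2$ over core lines and $R_0$ is the sum
over the other lines. Both are nonnegative, and the quadratic part of $R_0+R_1$ is positive
definite. So a real linear change of loop momenta, independent of $\xi$, gives
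$$R_0=\sum_j\alpha_j(\ell_j-y_j)^2+r_0,\qquad R_1=\sum_j\beta_j(\ell_j-y'_j)^2+r_1,$$
with $\alpha_j,\beta_j,r_0,r_1\ge0$, $\alpha_j+\beta_j>0$, and $y_j,y'_j$ spatial. The Gaussian
integral is ${\cal U}^{-2}e^{-\cal W}$, where, with $b_j$ taken in the new basis,
\begin{align*}
{\cal U}&=c(\tau)\prod_{j=1}^L(\alpha_j+\beta_j\xi),\\
{\cal W}&=c_0+r_0+r_1\xi+\frac{c_1}\xi+\sum_j\frac{b_j^2}{\alpha_j+\beta_j\xi}
+\sum_j\frac{\alpha_j\beta_j|y_j-y'_j|^2\,\xi}{\alpha_j+\beta_j\xi}.
\end{align*}
These are homogeneous in $\tau$, of degrees $L$ and $1$. Convergence requires $\omega=n-2L>0$.
Integrating over the common scale of the $\tau_e$ leaves a constant times
$\int e^\phi d\tau$ over the simplex, with $\phi=-2\ln{\cal U}-\omega\ln{\cal W}$.

Let a dot denote $d/d\ln\xi$. The first two derivatives of $\ln(\alpha+\beta\xi)$ are
$q=\beta\xi/(\alpha+\beta\xi)\in[0,1]$ and $q(1-q)\in[0,\frac14]$. Hence those of $\ln\cal U$
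lie in $[0,L]$ and $[0,L/4]$. Each nonzero term of $\cal W$ is positive, with a logarithmic
derivative $\gamma\in[-1,1]$ that obeys $\dot\gamma\in[-\frac14,0]$. Weighting the terms by
their size, the first two derivatives of $\ln\cal W$ are $\langle\gamma\rangle\in[-1,1]$ and
${\rm Var}\,\gamma+\langle\dot\gamma\rangle\in[-\frac14,1]$. Therefore
$$|\dot\phi|\le2L+\omega=n,\qquad|\ddot\phi|\le L/2+\omega\le n.$$
These bounds are uniform in $\tau$, which justifies differentiating under the integral.
With averages now taken in the measure $e^\phi d\tau$,
$$\frac{d^2\ln I_\Gamma}{d(\ln M)^2}={\rm Var}\,\dot\phi+\langle\ddot\phi\rangle\ge-n,\qquad
\frac{M^2}{I_\Gamma}\frac{d^2I_\Gamma}{dM^2}=\langle\dot\phi^2+\ddot\phi+\dot\phi\rangle.$$
The second equation gives the last claim. The first says that each term of
$e^{n(\ln M)^2/2}F$ is log-convex in $\ln M$. Sums of log-convex functions are log-convex,
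and the proof is complete.

By (\ref{width}), a peak at $A=123$ that falls to half its height at $A=125$ needs more than
5000 propagators. For sums with mixed signs, the last claim bounds the curvature in
terms of the sum of the absolute values of the graphs.

The closest results we know are the positivity and complete monotonicity properties of
Feynman integrals in \cite{zeng,henn}. Those do not give (\ref{width}) directly, because
here an internal mass and an external energy vary together, along the threshold.

\section{The role of the whole nucleus}

Two possibilities remain. The effect might be collective and nonperturbative \cite{models},
or it might be hidden in the measured energies used in section 3. We therefore turn to the $A$-body problem. Let
$$H=K+U,\qquad K=\sum_{i=1}^A\frac{\Pi_i^2}{2m},\qquad\Pi_i=-i\nabla_i-{\cal A}_i,$$
be permutation symmetric and charge conserving. Here ${\cal A}_i$ and $U$ are bounded Hermitian
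spin--isospin matrices depending on all the positions. This allows for regular central, tensor,
three-body and Coulomb forces and, by completing the square, for spin--orbit forces.
We add to $U$ an arbitrarily weak harmonic trap, so that ground states exist
beyond the drip lines too. We write $E(\cdot)$ for the fermionic ground state energy at given $Z,N$.

The boson adds a charge conserving pair interaction $V=\sum_{i<j}V_{ij}$. Each $V_{ij}$ is a
Hermitian matrix function of $r_i-r_j$, with norm at most an even function $v(r_i-r_j)$. Set
$$G=\int v,\qquad\kappa=m\sup_r\int\frac{v(y)\,d^3y}{4\pi|r-y|},\qquad\lambda=(A+1)\kappa.$$
For $v=g^2e^{-M'r}/4\pi r$ we have $G=g^2/M'^2$ and $\kappa=g^2m/4\pi M'$. Smearing $v$ over the
size of the nucleon preserves $G$ and does not increase $\kappa$. We assume $\lambda<1$.
At the balance point $Am\approx M'$, this is just $g^2/4\pi\lesssim1$.

We also need a nuclear length $R$. Let $K_{12}=(\Pi_1-\Pi_2)^2/4m$ and $K'=\sum_{j\ge3}\Pi_j^2/2m$, and put
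$$w=E(H)+\lambda\langle K\rangle_0-\inf{\rm spec}\,(H-K_{12}-\lambda K'),\qquad
p=\sqrt{mw},\qquad R=\frac\pi{2p}.$$
The expectation is in a ground state of $H$. The infimum is over states antisymmetric in
nucleons $3,\dots,A$, and it is at least $\inf U$. Thus $0<w<\infty$. For small $\lambda$, $w$ is the energy gained
by freeing one pair from its relative kinetic energy and from Pauli blocking.
Let $\bar v(r)$ be the average of $v$ over the ball of radius $R$ about $r$, and
$$\bar V=\frac{\pi^2}{6(1-\kappa)^2}\sum_{i<j}\bar v(r_i-r_j).$$
Finally, take the density of the other nucleons at displacement $r$ from a given one, in a
ground state of $H-\bar V$. Let $\rho_*$ be its largest average over a ball of radius $R$.

\begin{result}
If $\lambda<1$, then
\begin{equation}\label{many}
|E(H+V)-E(H)|\le E(H)-E(H-\bar V)\le\frac{\pi^2}{12}\,\frac{G\rho_*A}{(1-\kappa)^2}.
\end{equation}
\end{result}

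Replacing a short range potential by a soft one is the idea of Dyson's lemma \cite{dyson},
which pays for the replacement with kinetic energy. We avoid that cost by applying to the pair
density the Schr\"odinger inequality of \cite{HO}, followed by a subsolution estimate of the kind
in \cite{AS}. Yukawa forces in nuclei have been treated in mean field theory in \cite{xu}.
Equation (\ref{many}) uses no mean field, no spectral gap and no expansion in $V$.

{\it The other pairs.} Define $({\cal L}u)(r)=m\int v(y)u(y)\,d^3y/4\pi|r-y|$. By the Schur
test, $\cal L$ has norm at most $\kappa$ on $L^2(v\,d^3r)$. Equivalently,
$\|mv^{1/2}(-\nabla^2)^{-1}v^{1/2}\|\le\kappa$, that is, $mv\le-\kappa\nabla^2$. The diamagnetic
inequality then gives $v(r_i-r_j)\le\kappa\Pi_j^2/m$. Charge the pairs $(1,j)$ and $(2,j)$ to
nucleon $j\ge3$, and split the pairs within $3,\dots,A$ equally. This gives
$\pm(V-V_{12})\le\lambda K'$. Splitting all pairs equally gives $\pm V\le\lambda K$. So $H+V$ is well
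defined, and $E(H+V)\le E(H)+\lambda\langle K\rangle_0$.

For $s=0$ or $1$, let $\Psi$ be a normalized ground state of $H+sV$, with energy $E_s$.
By the above and the definition of $w$,
$$Q=H+s(V-V_{12})-K_{12}\ge E_s-w.$$
As $Q$ contains no derivative in $r=r_1-r_2$, this holds at almost every fixed $r$.

{\it A differential inequality.} Let $u(r)=\|\Psi\|_r$ be the norm of $\Psi$ in all the variables
other than $r$. Put $\Pi=(\Pi_1-\Pi_2)/2$, so that $K_{12}=\Pi^2/m$. Since the ${\cal A}_i$ are Hermitian,
$u\nabla u={\rm Re}\langle\Psi,i\Pi\Psi\rangle_r$, and hence $|\nabla u|\le\|\Pi\Psi\|_r$.
Testing the eigenvalue equation against $\chi(r)\Psi$, with $\chi\ge0$, gives
$$\int\big(\chi|\nabla u|^2+u\nabla u\cdot\nabla\chi\big)\le\int(p^2+mv)\,\chi u^2.$$
Choose $\chi=\zeta/u_\epsilon$, where $u_\epsilon=\sqrt{u^2+\epsilon^2}$ and $0\le\zeta\in C_c^\infty$.
This is admissible, because $\chi$ is bounded and $u\nabla\chi\in L^2$. The left side is at least
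$\int(u/u_\epsilon)\nabla u\cdot\nabla\zeta$. Letting $\epsilon\to0$ we obtain, in the sense of distributions,
\begin{equation}\label{sub}
-\nabla^2u\le(p^2+mv)\,u.
\end{equation}

{\it A mean value bound.} In a ball of radius $b\le R$, the Dirichlet Green function of
$-\nabla^2-p^2$ with source at the centre is $\sin p(b-|y|)/(4\pi|y|\sin pb)$. It lies between $0$ and
$1/4\pi|y|$, and its flux through the boundary is $pb/\sin pb$. Green's formula and (\ref{sub}) give
$$\frac{\sin pb}{pb}\,(u-{\cal L}u)_+(r)\le\mbox{mean of $u$ on the sphere of radius $b$ about $r$}.$$
Square this, use Cauchy--Schwarz on the sphere, and integrate with $4\pi b^2db$ over $(0,R)$.
The weight on the left integrates to $\pi^2/p^3$, and the ball has volume $\pi^4/6p^3$. So
$(u-{\cal L}u)_+^2$ is at most $\pi^2/6$ times the average of $u^2$ over the ball.
(One does this first for the mollified form of (\ref{sub}); the conclusion passes to the limit for almost every $r$.)
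Now take norms in $L^2(v\,d^3r)$ of $u\le(u-{\cal L}u)_++{\cal L}u$. They are finite because $u\in H^1$, and we get
$$(1-\kappa)^2\int vu^2\le\frac{\pi^2}6\int\bar vu^2.$$
Summing over pairs, $|\langle V\rangle_s|\le\langle\bar V\rangle_s$ in both ground states.

{\it Comparison of energies.} The variational principle now gives
\begin{align*}
E(H+V)&\ge\langle H-\bar V\rangle_1\ge E(H-\bar V),\\
E(H+V)-E(H)&\le\langle\bar V\rangle_0\le E(H)-E(H-\bar V).
\end{align*}
This is the first inequality in (\ref{many}). For the second, $E(H)-E(H-\bar V)$ is at most the
expectation of $\bar V$ in a ground state of $H-\bar V$. In that state
$\langle\sum_{i<j}\bar v\rangle\le\frac12AG\rho_*$, by the definition of $\rho_*$. The proof is complete.

The form of the bound cannot be improved: for a heavy scalar the first-order shift is
$-\frac12G\rho A$, with $\rho$ the density of neighbours at contact.

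To obtain numbers we need $\rho_*$. The potential $\bar V$ is very mild. For $w=1$ GeV and
weak couplings, for instance, it has range $0.3$ fm and height about 2 keV per pair. So $\rho_*$ is a
quantity of ordinary nuclear structure. We do not derive it. We adopt the generous value
$\rho_*\le0.32\ {\rm fm}^{-3}=2.46\times10^{-3}\ {\rm GeV}^3$, twice the saturation density.

The local part of $Z^0$ exchange has volume integral
$\sqrt2G_F(g_Vg_V'-g_Ag_A'\,\vec\sigma\cdot\vec\sigma')$, with $|g_V|\le\frac12$ and $|g_A|\approx0.64$,
so $G\le2.5\times10^{-5}\ {\rm GeV}^{-2}$. For any boson of this strength, with $M'\le246$ GeV and
$A\le300$, we have $\lambda<0.14$ and
$$|E(H+V)-E(H)|\le51\ {\rm eV}\times A<16\ {\rm keV}.$$
Half of a two-nucleon separation energy therefore changes by less than 16 keV. At the
crossings of section 3 the slope $J$ exceeds $0.16$ MeV. Adding or removing such a boson thus moves
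each of them by less than $0.1$ u.

A scalar of 115 GeV with the Higgs--nucleon coupling $g\approx1.2\times10^{-3}$ \cite{hN} has
$G\approx1.1\times10^{-10}\ {\rm GeV}^{-2}$. A shell gap is half a second difference of energies, so it
changes by at most twice (\ref{many}). At $A=123$ this is $0.06$ eV, whereas the $N=82$ gap in our
table is 2 MeV. Even for $g=1$ the change is below 40 keV.

\section{Recapitulation and remarks}

The observations and the conjecture of \cite{rivero} now stand as follows.
\begin{itemize}
\item Equidistance and the pairing of magic numbers come from $\partial_ZS_n=\partial_NS_p$,
with the explicit second-order remainder (\ref{pair}).
\item The six masses come from (\ref{masses}), whose inputs are the liquid drop coefficients and
separation energies near stability.
\item The Lamb's Balance Conjecture is false for two-scalar exchange, for all values of the masses.
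In scalar graphs of higher order, any maximum obeys the width bound (\ref{width}).
\item At ordinary nuclear densities, no collective effect lets the local force of a heavy
boson of weak strength generate a magic number.
\end{itemize}

The limits of these statements should be kept in mind. The class (\ref{model}) omits the
surface symmetry energy and the quenching of shells. Our table therefore explains the numbers of
\cite{rivero}, and is not meant to compete with microscopic drip lines, whose dependence on the
symmetry energy is studied in \cite{oik,wc}. In fact $^{39}$Na, with $N=28$, is bound \cite{na},
and the closures $N=28,50,82$ collapse near the neutron drip line in the calculations of \cite{drhb}.
Both facts weaken the original coincidence further. Result 4 concerns convergent graphs with spinless lines and
does not sum the perturbation series. Result 5 is nonperturbative, but it is nonrelativistic, it omits
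the momentum dependent parts of the boson exchange, and its numerical form rests on the adopted $\rho_*$.

\end{document}
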